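\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{{\rm poly}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\E}{{\rm E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}[claim]{Definition}
\newtheorem{remark}{Remark}

\title{Tolerant Testing of Triangle Freeness in the General Model:\\ Nearly Tight Bounds for Every Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tolerant tester for triangle freeness with ratio $B$ accepts graphs that are $\eps/B$-close to being triangle free and rejects graphs that are $\eps$-far from it.
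For every constant $B>9$ and every small constant $\eps$, we determine the query complexity of this problem in the general graph model up to a subpolynomial factor. It is $\Gamma/\bar d+\Gamma$, where $\Gamma$ is the arboricity and $\bar d$ is the average degree.

Our tester thus has the same dependence on the graph as the non-tolerant tester of Levi (ICALP 2021), and it also does not need to know $\Gamma$.
The previous tolerant tester, due to Levi and Meiri (ESA 2025), is cubic in $\Gamma$ and works for every $B>3$. For these ratios we obtain $\tilde O(\Gamma/\bar d+\Gamma^{3/2})$ queries.

For graphs with $n$ vertices and $m$ edges, a matching lower bound was known when $m\le n$ or $m\ge\Gamma^3$.
Ours holds for all feasible $n$, $m$ and $\Gamma$, up to constant factors, provided that $m\le n^2/2^{C\sqrt{\log n}}$ for a suitable constant $C$. It holds even for $B=\Gamma^{o(1)}$.
In particular, tolerant testing with any constant ratio requires $n^{1-o(1)}$ queries in the worst case, whereas $\tilde O(n^{6/7})$ queries suffice without tolerance.
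\end{abstract}

\section{Introduction}

How many queries does it take to tell whether a graph can be made triangle free by deleting a small fraction of its edges?
An ordinary property tester answers a weak form of this question, since it may reject as soon as it meets one triangle.
A \emph{tolerant} tester~\cite{PRR06} must also accept graphs that are close to being triangle free. Such graphs may contain many triangles, so the tester has to estimate how expensive it is to destroy them.

For dense graphs, the distance to triangle freeness can be estimated with a number of queries that does not depend on the size of the graph~\cite{FN07}. For bounded-degree graphs the same is true up to a constant factor in the estimate~\cite{MR09}, and some such factor is unavoidable~\cite{BOT02,MR09}.

In the general graph model~\cite{PR02,KKR04}, the study of triangle freeness began with Alon, Kaufman, Krivelevich and Ron~\cite{AKKR08}.
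Levi~\cite{Levi21} identified the arboricity $\Gamma$ as a parameter that governs the problem. She gave an ordinary tester with $\tilde O(\Gamma/\bar d+\Gamma)$ queries and proved it optimal for part of the range of parameters.
Levi and Meiri~\cite{LM25} then obtained a tolerant tester, at the price of a cubic dependence on $\Gamma$.

We show that $\Gamma/\bar d+\Gamma$ is the complexity of the \emph{tolerant} problem. It can be attained with a constant ratio, and it is nearly optimal for almost the whole range of parameters.

\subsection{Results}

Let $\dist(G)$ be the smallest fraction of the edges of $G$ whose deletion leaves no triangle.
An \emph{$(\eps,B)$-tester} is given $n$ and $m$. With probability at least $2/3$, it accepts if $\dist(G)\le\eps/B$ and rejects if $\dist(G)>\eps$.
In our upper bounds $\tilde O(\cdot)$ hides only a factor of $O(\log\log\Gamma)$.

\begin{theorem}\label{thm:upper}
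For all $\eps,\eta\in(0,1]$ there exist:
\begin{enumerate}
\item an $(\eps,9(1+\eta))$-tester with expected running time $\tilde O(\Gamma/\bar d+\Gamma)\cdot\poly(1/\eps,1/\eta)$;
\item an $(\eps,3(1+\eta))$-tester with expected running time $\tilde O(\Gamma/\bar d+\Gamma^{3/2})\cdot\poly(1/\eps,1/\eta)$.
\end{enumerate}
Neither tester receives $\Gamma$ as a parameter.
\end{theorem}

Every graph satisfies $\Omega(\Gamma^2)\le m\le n\Gamma$. So, up to constants, the first condition in~\eqref{eq:range} below just says that the parameters are feasible.

\begin{theorem}\label{thm:lower}
There are absolute constants $\eps_0,c,\Gamma_0>0$ for which the following holds.
Let $\Gamma\ge\Gamma_0$, let $1\le B\le\sqrt\Gamma$, and put $R=B\cdot2^{c\sqrt{\log\Gamma}}$. Suppose that
\begin{equation}\label{eq:range}
8\Gamma^2\le m\le n\Gamma/8
\qquad\text{and}\qquad
m\le n^2/(64R).
\end{equation}
Then every $(\eps_0,B)$-tester makes
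\[
\Omega\left(\frac{\Gamma}{\bar d}+\frac{\min\{\Gamma,\sqrt{m/R}\}}{B\log\Gamma}\right)
\]
queries in expectation on some graph with $n$ vertices, $m$ edges and arboricity $\Gamma$.
\end{theorem}

For $B=\Gamma^{o(1)}$ the second term is always $\Gamma^{1-o(1)}$. For constant $B$ it is $\Omega(\Gamma/\log\Gamma)$ as soon as $m\ge R\Gamma^2$.
Smaller constants $\eps$ are covered too, because an $(\eps,B)$-tester is an $(\eps_0,B\eps_0/\eps)$-tester when $\eps\le\eps_0$.
Hence the two theorems match, up to a factor of $\Gamma^{o(1)}$, for all constants $B>9$ and $\eps\le\eps_0$.
Some restriction on the density is necessary, since constantly many queries suffice when $m=\Omega(n^2)$~\cite{FN07}.

We do not determine the complexity of ordinary testing for $n<m<\Gamma^3$, which was left open in~\cite{Levi21}.
Theorem~\ref{thm:lower} does show that, in the range~\eqref{eq:range}, a tester that saves a factor of $\Gamma^{\Omega(1)}$ over~\cite{Levi21} cannot tolerate a distance of $\Gamma^{-o(1)}$.
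For ratios between $3$ and $9$ we leave a gap between $\Gamma$ and $\Gamma^{3/2}$.

\subsection{Related Work}

\subsubsection{Property testing of triangle freeness}
For constant $\eps$, the tester of Alon et al.~\cite{AKKR08} makes $\tilde O(\min\{m^{1/2},n^{4/3}/\bar d^{2/3}\})$ queries, which is always $\tilde O(n^{6/7})$. They also proved a lower bound of about $n^{1/3}$ for average degrees up to $n^{1-o(1)}$.
Rast~\cite{Ras06} and Gugelmann~\cite{Gug06} narrowed the gap at some densities.
The lower bounds of Levi~\cite{Levi21} match her tester when $m\le n$ or $m\ge\Gamma^3$. In between, for $\Gamma=O(\sqrt n)$, she proves a bound of $\Omega(m^{1/3})$.

\subsubsection{Tolerant testing of triangle freeness}
The algorithm of Marko and Ron~\cite{MR09} is quasi-polynomial in the maximum degree.
Levi and Meiri~\cite{LM25} simulate a random greedy packing of triangles, using the analysis of Yoshida, Yamamoto and Ito~\cite{YYI12}.
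For $\bar d=\Omega(1)$ they achieve ratio $3(1+\eta)$ with $\tilde O(\Gamma^3)$ queries. For $K_k$-freeness with $k>3$ they achieve ratio $\binom k2(1+\eta)$ with $\tilde O(\Gamma^{2k-2})$ queries.

\subsubsection{Sublinear algorithms for vertex cover}
Destroying all triangles is a hitting set problem with sets of size three. For sets of size two, which is the vertex cover problem, estimators that are nearly linear in the degree were given by Onak, Ron, Rosen and Rubinfeld~\cite{ORRR12} and by Behnezhad~\cite{Beh21}.
Closest to our algorithm is the matching estimator of Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT20}. From it we take the idea of recursive tests that use fresh samples and stop once they become expensive.
The rule behind the second part of Theorem~\ref{thm:upper} is modeled on Pitt's randomized algorithm for vertex cover~\cite{Pitt85}.

\subsection{Comparison between our bounds and bounds in previous work}

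For constant $\eps$ and $\eta$ and for $\bar d=\Omega(1)$, the bounds are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
 & Previous work & This paper\\ \hline
Upper bound, ratio $3(1+\eta)$ & $\tilde O(\Gamma^3)$ & $\tilde O(\Gamma^{3/2})$\\
Upper bound, ratio $9(1+\eta)$ & $\tilde O(\Gamma^3)$ & $\tilde O(\Gamma)$\\
Lower bound, any constant ratio & $\Omega(\Gamma)$ if $m\ge\Gamma^3$ & $\Gamma^{1-o(1)}$ throughout~\eqref{eq:range}\\ \hline
\end{tabular}
\end{center}
Since $\Gamma=O(\sqrt m)$, our first tester makes $\tilde O(n/\sqrt m+\sqrt m)=\tilde O(n)$ queries on every graph. A cubic bound can exceed the size of the input.

In the other direction, take $\Gamma=n/2^{\Theta(\sqrt{\log n})}$ and $m=\lfloor n\Gamma/8\rfloor$ in Theorem~\ref{thm:lower}. This gives a lower bound of $n/2^{O(\sqrt{\log n})}$.
Together with~\cite{AKKR08}, it separates tolerant from ordinary testing of triangle freeness by a polynomial factor, however large the constant ratio is.

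\subsection{High-level of Our Algorithm}

As in~\cite{Levi21}, we first discard the few edges that join two vertices of degree much larger than $\Gamma$. Each remaining edge has $O(\Gamma)$ candidates for a third vertex, and a candidate can be checked with constantly many queries.

To each edge we attach a random process. In every step it checks one random candidate. If it finds a triangle, it starts new processes for the other two edges and runs them side by side for a limited time. If one of them dies, the triangle is regarded as taken care of. Otherwise the process itself dies, which is a vote for deleting its edge. The tester estimates the probability that the process of a random edge dies within $O(\Gamma)$ steps.

The time limit determines both the cost and the accuracy. If the first $i$ steps may spend slightly fewer than $i/2$ rounds on their children in total, the whole recursion has linear cost.
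For the accuracy, we give each triangle a weight proportional to the expected smallest lifetime of its three edges. These weights form a fractional packing. The maximal inequality for averages shows that an edge dies with probability at most a constant times its load.
A more generous limit makes the death probability equal to the load, which gives ratio $3$. We bound the cost of that version with a potential function.

\subsection{Lower Bounds}

Our hard graphs are unions of books, where a book is a set of triangles that share one edge, its spine. The distance to triangle freeness is proportional to the number of nonempty books.
We use two distributions of book sizes that give very different numbers of nonempty books but agree on their first $\Theta(\log\Gamma)$ moments. A tester then learns nothing until it has seen many potential pages of one book.
Placing the books on a blow-up of a Ruzsa--Szemer\'edi graph~\cite{RS78} avoids unwanted triangles even at degree $n^{1-o(1)}$. A lift makes the graph regular, so degrees carry no information.

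Ruzsa--Szemer\'edi graphs and lifts were used for this problem in~\cite{AKKR08}. Tan and Teske~\cite{TT26} use a related blow-up against adaptive metric testers.
Moment matching comes from lower bounds for support size estimation~\cite{RRSS09}, and our interpolation nodes are adapted from \v Spalek's dual polynomial for OR~\cite{Spa08}.

\section{Preliminaries}

Graphs are simple and have at least one edge. We write $\bar d=2m/n$. Logarithms are to base $2$.
An algorithm may ask for the degree of a vertex, for the $j$-th entry of an adjacency list, or whether two given vertices are adjacent.
The \emph{arboricity} $\Gamma$ is the least number of forests that cover the edges. In particular, any $a$ vertices span at most $\Gamma a$ edges.

For a family $\cF$ of subsets of a universe $U$, let $\tau(\cF)$ be the size of a smallest subset of $U$ that meets all of them.
For a graph $G$, let $\tau(G)$ be this quantity when $U$ is the set of edges and $\cF$ is the set of triangles. Thus $\dist(G)=\tau(G)/m$.

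\begin{definition}[\bf The graph $G_t$]
A vertex is \emph{heavy} with respect to a threshold $t$ if its degree exceeds $t$, and \emph{light} otherwise.
The graph $G_t$ consists of the edges of $G$ that have a light endpoint, and $m_t$ is their number.
The \emph{owner} of such an edge is its light endpoint, or the endpoint with the smaller name if both are light.
\end{definition}

\begin{claim}[see~\cite{Levi21}]\label{clm:heavy}
For every $t\ge1$ we have $m-m_t\le 2\Gamma m/t$.
\end{claim}
\begin{proof}
There are at most $2m/t$ heavy vertices, so they span at most $2\Gamma m/t$ edges.
\end{proof}

\section{The Algorithm}

\subsection{First Step: finding a threshold and sampling edges}

This step follows~\cite{Levi21}. We include it because we need bounds on the moments of the threshold.

A \emph{$t$-trial} picks a vertex $v$ and an index $j\in[t]$ uniformly at random. If $v$ has a $j$-th edge, and this edge lies in $G_t$ and is owned by $v$, then the trial returns it. Otherwise it returns nothing.
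A trial makes $O(1)$ queries and returns each edge of $G_t$ with probability exactly $1/(nt)$.
Below, $C$ is a sufficiently large absolute constant.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Access to $G$, and parameters $n$, $m$ and $\delta\in(0,1]$}
\For{$i=0,1,2,\ldots$}{
Let $t=2^i$ and $s=\lceil C\delta^{-2}\log(i+2)\cdot nt/m\rceil$\;
Perform $s$ independent $t$-trials, and let $F$ count those that return an edge\;
If $ntF/s\ge(1-\delta/2)m$, return $t$\;
}
\caption{Find a threshold}\label{alg:threshold}
\end{algorithm}

\begin{claim}\label{clm:threshold}
With probability at least $0.98$, Algorithm~\ref{alg:threshold} returns $t$ such that $m_t\ge(1-\delta)m$.
For every fixed $a>0$ we have $\E[t^a]=O((\Gamma/\delta)^a)$.
The expected running time is $\tilde O(\Gamma/\bar d+\log\Gamma)\cdot\poly(1/\delta)$.
\end{claim}
\begin{proof}
Call iteration $i$ accurate if $|ntF/s-m_t|\le\delta m/4$.
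By Theorem~\ref{thm:chernoff} in the appendix, it is inaccurate with probability at most $1/(100(i+1)^2)$. These probabilities sum to less than $0.02$. An accurate iteration returns only if $m_t\ge(1-3\delta/4)m$.

Let $i_0$ be the first index with $2^{i_0}\ge8\Gamma/\delta$. By Claim~\ref{clm:heavy}, every accurate iteration $i\ge i_0$ returns. So iteration $i_0+j$ is reached with probability at most $1/j!$. Summing over the iterations gives both expectations.
\end{proof}

\subsection{Second Step: estimating the size of a minimum hitting set}

In this subsection $\cF$ is any family of $r$-element subsets of $U$, where $r\ge2$ is fixed.

\begin{definition}[\bf Slots]
We have \emph{$\Delta$-slot access} to $\cF$ if every element $x$ has $\Delta$ slots, every set containing $x$ occupies exactly one of them, and the other slots are empty. A slot holds at most one set, and at most $\Delta/3$ slots of $x$ are occupied.
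A \emph{draw} at $x$ reveals the content of a uniformly random slot of $x$.
\end{definition}

Fix $\gamma\in(0,1/2]$, and put
\[
\theta=\frac{1-\gamma}{r-1},\qquad L=\lceil\Delta/\gamma^{r}\rceil .
\]
A \emph{process} of an element $x$ executes steps $1,2,\ldots$ of Algorithm~\ref{alg:step} until it dies. It can be paused between steps. Different processes use independent randomness, even when they belong to the same element.

\begin{algorithm}[ht]
\DontPrintSemicolon
Make a draw at $x$. If the slot is empty, set $X_i=0$ and end the step\;
Let $f$ be the set in the slot. Create a new process, called a child, for each element of $f\setminus\{x\}$\;
\For{round $j=1$ \KwTo $a_i$}{
Advance every child by one step\;
If some child died in this round, set $X_i=j$ and end the step\;
}
Die\;
\caption{Step $i$ of a process of $x$}\label{alg:step}
\end{algorithm}

All processes compute the allowance $a_i$ by the same one of two rules:
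\[
\text{the \emph{budget rule}: } a_i=\lfloor\theta i\rfloor-\sum_{j<i}X_j,
\qquad\quad
\text{the \emph{race rule}: } a_i=i-1 .
\]
Under either rule, a process that reaches step $i$ has $0\le a_i\le i-1$. So step $i$ invokes only steps with smaller indices, and the recursion is well defined.

Let $T_x\in\{1,2,\ldots\}\cup\{\infty\}$ be the step in which a process of $x$ dies.
For the analysis, imagine that all draws are made in advance and that all children are run indefinitely.
Then $X_i$ is defined for every $i$: it is $0$ if the $i$-th slot drawn is empty, and otherwise it is the smallest lifetime of the children of step $i$.
The variables $X_1,X_2,\ldots$ are independent and identically distributed, and
\[
T_x=\begin{cases}
\min\{i: X_1+\cdots+X_i>\theta i\}&\text{under the budget rule},\\
\min\{i: X_i\ge i\}&\text{under the race rule}.
\end{cases}
\]
We use the notation
\[
p_x=\Pr[T_x\le L],\qquad q_x(i)=\Pr[T_x\ge i],\qquad q_f(i)=\prod_{y\in f}q_y(i),
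\]
\[
\lambda_x(i)=\Pr[X_1\ge i]=\frac1\Delta\sum_{f\ni x}\ \prod_{y\in f\setminus\{x\}}q_y(i).
\]
The quantity that the tester estimates is $P=\sum_{x\in U}p_x$.

\begin{claim}\label{clm:cover}
Under either rule, $P\ge(1-\gamma)\tau(\cF)$.
\end{claim}
\begin{proof}
It suffices to show that $\{x:p_x\ge1-\gamma\}$ meets every $f\in\cF$. Suppose it misses $f$, and take $x\in f$.
Then $q_y(i)>\gamma$ for all $y\in f$ and $i\le L$, so $\lambda_x(i)\ge\gamma^{r-1}/\Delta$.
A process survives $L$ steps only if $X_i<i$ for every $i\le L$. Hence
\[
1-p_x\le\exp(-L\gamma^{r-1}/\Delta)\le e^{-1/\gamma}\le\gamma,
\]
a contradiction.
\end{proof}

To bound $P$ from above, give each set $f$ the weight $w_f=\frac1\Delta\sum_{i\le L}q_f(i)$. The \emph{load} of $x$ is
\begin{equation}\label{eq:load}
\ell_x=\sum_{f\ni x}w_f=\sum_{i\le L}q_x(i)\lambda_x(i)=\sum_{i\le L}\Pr[T_x\ge i\text{ and }X_i\ge i].
\end{equation}
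The last equality holds because the event $T_x\ge i$ depends only on $X_1,\ldots,X_{i-1}$.

\begin{claim}\label{clm:load}
Under the race rule, $\ell_x=p_x$. Under the budget rule, $\theta p_x/2\le\ell_x\le p_x$.
\end{claim}
\begin{proof}
The $i$-th event in~\eqref{eq:load} implies $T_x=i$, and under the race rule the two events coincide. It remains to prove the lower bound for the budget rule.

Let $\Lambda(i)=\E[\min\{X_1,i\}]=\sum_{j\le i}\lambda_x(j)$.
If $T_x\le i$, then $X_1+\cdots+X_j>\theta j$ for some $j\le i$. Since $i>\theta j$, this inequality remains true when every summand is truncated at $i$.
The maximal inequality (Theorem~\ref{thm:maximal}) therefore gives
\[
\Pr[T_x\le i]\le\Lambda(i)/\theta .
\]
In particular, $\theta p_x\le\min\{\Lambda(L),\theta\}$.
Also $q_x(i)\ge g(\Lambda(i-1))$, where $g(u)=\max\{0,1-u/\theta\}$. As $g$ is non-increasing,
\[
\ell_x\ \ge\ \sum_{i\le L}g(\Lambda(i-1))\bigl(\Lambda(i)-\Lambda(i-1)\bigr)
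\ \ge\ \int_0^{\Lambda(L)}g(u)\,du
\ \ge\ \frac{\min\{\Lambda(L),\theta\}}2
\ \ge\ \frac{\theta p_x}2. \qedhere
\]
\end{proof}

\begin{claim}\label{clm:ratio}
Under the race rule, $P\le r\,\tau(\cF)$. Under the budget rule,
$P\le\frac{1+2(r-1)^2}{1-\gamma}\,\tau(\cF)$.
\end{claim}
\begin{proof}
Let $H$ be a minimum hitting set. All loads are at most $1$, so $\sum_fw_f\le\sum_{x\in H}\ell_x\le|H|$.
Each set has at most $r-1$ elements outside $H$, so $\sum_{x\notin H}\ell_x\le(r-1)|H|$.
Thus, if $p_x\le\kappa\ell_x$ for all $x$, then $P\le(1+\kappa(r-1))|H|$.
By Claim~\ref{clm:load} we may take $\kappa=1$ for the race rule and $\kappa=2/\theta$ for the budget rule.
\end{proof}

We now bound the number of draws that a process makes, counting those of all its descendants. The running time is proportional to this number.

\begin{claim}\label{clm:budgetcost}
Under the budget rule, the first $i$ steps of a process make at most $i/\gamma$ draws.
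\end{claim}
\begin{proof}
We use induction on $i$. The process itself makes at most $i$ draws and plays at most $\theta i$ rounds.
So its children execute at most $(r-1)\theta i=(1-\gamma)i$ steps altogether, and each executes fewer than $i$.
The total number of draws is at most $i+(1-\gamma)i/\gamma=i/\gamma$.
\end{proof}

\begin{claim}\label{clm:racecost}
Let $r=3$. Under the race rule, the first $L$ steps of the process of a uniformly random element make at most $2L^{3/2}$ draws in expectation.
\end{claim}
\begin{proof}
Under the race rule, what happens inside a step is independent of the earlier steps.
Let $c_x(i)$ be the expected number of draws in step $i$ of a process of $x$, given that the step is reached.
Round $j\le i-1$ of that step is played exactly when the slot is occupied and both children reach their step $j$.
Hence $c_x(1)=1$ and $c_x(i+1)=c_x(i)+b_x(i)$, where
\[
b_x(i)=\frac1\Delta\sum_{\{x,y,z\}\in\cF}q_y(i)q_z(i)\bigl(c_y(i)+c_z(i)\bigr)
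\]
and the sum is over the sets containing $x$. Moreover, $q_x(i+1)=q_x(i)(1-\lambda_x(i))$.

From now on, an omitted argument is $i$. Define
\[
W_i=\sum_xq_xc_x,
\qquad
Y_i=\sum_xq_x\lambda_xc_x=\frac1\Delta\sum_fq_f\sum_{x\in f}c_x .
\]
The expectation we want is $\sum_{i\le L}W_i/|U|$.
Since $\sum_xq_xb_x=2Y_i$, we have
\[
W_{i+1}=\sum_xq_x(1-\lambda_x)(c_x+b_x)\le W_i-Y_i+2Y_i=W_i+Y_i .
\]
Therefore $W_i\le M_i$, where $M_i=|U|+\sum_{j<i}Y_j$.

Next, using $\lambda_x(i+1)\le\lambda_x(i)$,
\begin{align*}
Y_{i+1}
&=\frac1\Delta\sum_fq_f(i+1)\sum_{x\in f}c_x+\sum_xq_x(i+1)\lambda_x(i+1)\,b_x\\
&\le\frac1\Delta\sum_fq_f\sum_{x\in f}c_x
\left[\prod_{y\in f}(1-\lambda_y)+\sum_{y\in f\setminus\{x\}}\lambda_y(1-\lambda_y)\right].
\end{align*}
For $f=\{x,y,z\}$ the bracket equals
\[
1-\lambda_x+(\lambda_x\lambda_y+\lambda_x\lambda_z+\lambda_y\lambda_z)-\lambda_y^2-\lambda_z^2-\lambda_x\lambda_y\lambda_z ,
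\]
which is at most $1-\lambda_x+\lambda_x^2$.
Thus $Y_{i+1}\le\sum_xq_xc_x\,\psi(\lambda_x)$, where $\psi(u)=u-u^2+u^3$.

All $\lambda_x$ lie in $[0,1/3]$. On this interval $\psi$ is concave, and $\psi(0)=0$.
Apply Jensen's inequality with weights $q_xc_x/M_i$, placing any remaining weight at $0$. With $u_i=Y_i/M_i$ we get
\[
Y_{i+1}\le Y_i(1-u_i+u_i^2),\qquad M_{i+1}=M_i(1+u_i).
\]
It follows that $u_{i+1}\le u_i/(1+u_i)$. Since $u_1\le1/3$, this gives $u_i\le1/(i+2)$.
It also follows that $M_{i+1}Y_{i+1}\le M_iY_i(1+u_i^3)$, and so
\[
M_iY_i\le\frac{|U|^2}3\prod_{j\ge3}(1+j^{-3})\le\frac{|U|^2}2 .
\]
Finally, $M_{i+1}^2-M_i^2=(2+u_i)M_iY_i\le2|U|^2$. Hence $W_i\le M_i\le|U|\sqrt{2i}$, and summing over $i\le L$ proves the claim.
\end{proof}

\subsection{Putting things together: the tolerant tester}

Let $U$ be the edge set of $G_t$ and let $\cF$ be its set of triangles. We obtain slot access with $\Delta=3t$ as follows.
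Consider an edge $\{u,v\}$ with owner $v$. If $v$ has a $j$-th neighbor $w$ in $G$, and $u,v,w$ form a triangle of $G_t$, then slot $j$ holds this triangle. Otherwise slot $j$ is empty. A draw takes $O(1)$ queries.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Access to $G$, parameters $n$, $m$, $\eps$, $\eta$, and one of the two rules}
Let $\gamma=\eta/20$, and obtain $t$ from Algorithm~\ref{alg:threshold} with $\delta=\gamma\eps$\;
Let $L=\lceil3t/\gamma^3\rceil$ and $s=\lceil Cnt/(\gamma^2\eps m)\rceil$\;
Perform $s$ independent $t$-trials. For every edge returned, run a new process for at most $L$ steps\;
Let $F$ be the number of these processes that die\;
Return REJECT if $ntF/s>(1-5\gamma)\eps m$, and ACCEPT otherwise\;
\caption{Tolerant testing of triangle freeness}\label{alg:test}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run Algorithm~\ref{alg:test} with the budget rule for the first part and with the race rule for the second. Let $\beta=9$ and $\beta=3$, respectively.
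With probability at least $0.98$ we have $m_t\ge(1-\gamma\eps)m$, and then
$\tau(G)-\gamma\eps m\le\tau(G_t)\le\tau(G)$. Fix such a $t$.

If $\dist(G)>\eps$, then Claim~\ref{clm:cover} gives $P\ge(1-\gamma)^2\eps m\ge(1-2\gamma)\eps m$.
If $\dist(G)\le\eps/(\beta(1+\eta))$, then Claim~\ref{clm:ratio} gives
\[
P\le\frac{\eps m}{(1+\eta)(1-\gamma)}\le\frac{1-10\gamma}{1-\gamma}\,\eps m\le(1-9\gamma)\eps m .
\]
The variable $F$ is binomial with parameters $s$ and $P/(nt)$, and $s\eps m/(nt)\ge C/\gamma^2$.
By Theorem~\ref{thm:chernoff} and monotonicity in $P$, the answer is correct with probability at least $0.9$ in both cases.

For the running time, fix any value of $t$. The edges returned by the trials are uniform in $G_t$, and their expected number is $sm_t/(nt)=O(1/(\gamma^2\eps))$.
Each of them costs $O(L/\gamma)$ under the budget rule, by Claim~\ref{clm:budgetcost}. Each costs $O(L^{3/2})$ in expectation under the race rule, by Claim~\ref{clm:racecost}.
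The trials themselves cost $O(s)$. Averaging over $t$ with Claim~\ref{clm:threshold} gives the stated bounds.
\end{proof}

\begin{remark}
The first part extends to $K_k$-freeness for every fixed $k$. Take $r=\binom k2$ and $\Delta=3t^{k-2}$. A clique through an edge occupies the slot given by the sorted positions of its other $k-2$ vertices in the owner's list.
The same proof gives ratio $(1+2(r-1)^2)(1+\eta)$ in expected time $\tilde O(\Gamma/\bar d+\Gamma^{k-2})\cdot\poly(1/\eps,1/\eta)$.
\end{remark}

\section{Lower Bounds}

Throughout this section $n$, $m$, $\Gamma$, $B$ and $R$ are as in Theorem~\ref{thm:lower}, and $\eps_0=1/30000$. Terms $o(1)$ tend to zero as $\Gamma\to\infty$, uniformly in the other parameters. Note that $\Gamma\ge4\bar d$ by~\eqref{eq:range}.

We prove the two terms of the bound separately. For each, we give two distributions on graphs with parameters $n$, $m$ and $\Gamma$. With probability at least $0.99$, the first yields $\dist\le\eps_0/B$ and the second yields $\dist>\eps_0$.
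We then show that no deterministic algorithm with $Q$ queries distinguishes them with advantage more than $0.1$.
This rules out a tester with at most $Q/100$ expected queries. Indeed, by Markov's inequality, stopping such a tester after $Q$ queries changes its acceptance probability by at most $0.01$.

The next claim lets us work with regular graphs and adjust the parameters afterwards.

\begin{claim}\label{clm:pad}
Let $G_0$ be a $D$-regular graph with $2\bar d\le D\le\Gamma$ and with $m_0\le m/2$ edges.
There is a graph $G$ with $n$ vertices, $m$ edges and arboricity $\Gamma$ such that:
\begin{enumerate}
\item $\dist(G_0)/4\le\dist(G)\le\dist(G_0)$;
\item at most $m/D+2m/\Gamma$ vertices of $G$ are not isolated;
\item given $D$ and $m_0$, a query to $G$ can be answered with at most one query to $G_0$.
\end{enumerate}
\end{claim}
\begin{proof}
Take $\lfloor m/(2m_0)\rfloor$ disjoint copies of $G_0$. Together they have between $m/4$ and $m/2$ edges, at most $m/D\le n/4$ vertices, and arboricity at most $\Gamma$.

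Add a disjoint copy of $K_{2\Gamma-1,2\Gamma-1}$. It has fewer than $4\Gamma^2\le m/2$ edges. By the Nash-Williams formula~\cite{NW64}, its arboricity is $\lceil(2\Gamma-1)^2/(4\Gamma-3)\rceil=\Gamma$.
Bring the number of edges to $m$ with a disjoint subgraph of $K_{\Gamma,\lceil m/\Gamma\rceil}$, which is a union of $\Gamma$ stars.
These two bipartite graphs use at most $5\Gamma+m/\Gamma\le2m/\Gamma\le n/4$ vertices. Leave all other vertices isolated.

Only the copies of $G_0$ contain triangles, and the three properties follow.
\end{proof}

\subsection{Lower bound of $\Omega(\Gamma/\bar d)$}

This is the hitting argument of~\cite{Levi21}. Let $a=\lfloor\Gamma/2\rfloor$. Apply Claim~\ref{clm:pad} to $K_{2a,2a}$ and to $K_{a,a,a}$, whose distances are $0$ and $1/3$, and permute the names of the vertices at random.
Both graphs have at most $4m/\Gamma$ vertices that are not isolated.

On the empty graph, a deterministic algorithm with $Q$ queries names at most $2Q$ vertices. Under either distribution, they are all isolated except with probability at most $8Qm/(n\Gamma)=4Q\bar d/\Gamma$. When they are all isolated, the algorithm behaves as it does on the empty graph.
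So advantage $0.1$ requires $Q=\Omega(\Gamma/\bar d)$.

\subsection{Lower bound of $\Omega\bigl(\min\{\Gamma,\sqrt{m/R}\}/(B\log\Gamma)\bigr)$}

We begin with the two distributions that control the sizes of the books.

\begin{claim}\label{clm:moments}
For all integers $A\ge52$ and $h\ge2$ there are distributions $\mu_0,\mu_1$ on $[0,Ah^2]$ whose first $h$ moments agree, whose common mean is at most $52$, and which satisfy
\[
\mu_0(\{0\})\ge1-52/A,\qquad\mu_1(\{1\})\ge1/2 .
\]
\end{claim}
\begin{proof}
Let $J=\{2\}\cup\{1^2,2^2,\ldots,h^2\}$ and $I=\{0,1\}\cup\{Aj:j\in J\}$.
For $x\in I$, let $\nu_x$ be proportional to $1/\prod_{y\in I\setminus\{x\}}(x-y)$, normalized so that $\nu_0=1$.
Comparing leading coefficients in the Lagrange interpolation formula shows that $\sum_x\nu_xg(x)=0$ for every polynomial $g$ of degree at most $|I|-2=h+1$.

A direct calculation gives
\[
\nu_1=-\prod_{j\in J}\frac{Aj}{Aj-1}\le-1,
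\qquad
|\nu_{Aj}|=\frac{\pi_j}{Aj-1},
\quad\text{where }
\pi_j=\prod_{j'\in J\setminus\{j\}}\frac{j'}{|j-j'|}.
\]
For $1\le i\le h$,
\[
\pi_{i^2}=\frac2{|i^2-2|}\cdot\frac{2(h!)^2}{(h-i)!\,(h+i)!}\le\frac8{i^2}.
\]
Also $\pi_2\le2\prod_{l\ge3}l^2/(l^2-4)=12$. Hence $\sum_j\pi_j\le26$, and so
\[
\sum_{j\in J}Aj\,|\nu_{Aj}|\le52,\qquad\sum_{j\in J}|\nu_{Aj}|\le52/A .
\]
The positive and negative parts of $\nu$ have the same total mass, which lies in $[1,1+52/A]\subseteq[1,2]$.
Normalize the positive part to get $\mu_0$ and the negative part to get $\mu_1$. Their first $h$ moments agree, and the bounds above give the remaining properties.
\end{proof}

\paragraph{Parameters.}
Put
\[
d_0=\min\{\Gamma,\sqrt{m/R}\},\quad
A=\lceil10^8B\rceil,\quad
h=\lceil2\log\Gamma\rceil,\quad
b=Ah^2,\quad
s=\lfloor d_0/(2b)\rfloor,\quad
D=2sb .
\]
Since $B\le\sqrt\Gamma$, we have $d_0\ge\Gamma^{3/4-o(1)}$ and $b\le\Gamma^{1/2+o(1)}$. So $s\to\infty$ and $d_0/2\le D\le d_0$.
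By~\eqref{eq:range} we have $d_0\ge4\bar d$, and hence $2\bar d\le D\le\Gamma$.

\paragraph{The base graph.}
By Behrend's theorem~\cite{Beh46}, there are an integer $N\le s\cdot2^{O(\sqrt{\log s})}$ and a set $S\subseteq\{1,\ldots,\lfloor N/3\rfloor\}$ of size $s$ with no nontrivial three-term arithmetic progression.

The base graph $K$ has three parts $V_1,V_2,V_3$. Each part is divided into $N$ \emph{cells} indexed by $\Z_N$, and each cell has $b$ vertices, numbered $1,\ldots,b$.
For every $a\in\Z_N$ and $\sigma\in S$, place a complete tripartite graph, called a \emph{block}, on cell $a$ of $V_1$, cell $a+\sigma$ of $V_2$ and cell $a+2\sigma$ of $V_3$.

Any two cells of a block determine $a$ and $\sigma$. So the blocks are edge-disjoint and $K$ is $D$-regular.
A triangle of $K$ gives a congruence $\sigma+\sigma'\equiv2\sigma''\pmod N$ with $\sigma,\sigma',\sigma''\in S$, which forces $\sigma=\sigma'=\sigma''$. Thus every triangle of $K$ lies inside one block.

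We call the edges between $V_1$ and $V_2$ \emph{spines}. The \emph{apexes} of a spine are the $b$ vertices of $V_3$ in its block.

\paragraph{The random graph.}
Fix $\mu\in\{\mu_0,\mu_1\}$. Independently for every spine $e$, draw $\omega_e\sim\mu$. Then, independently for every apex $z$ of $e$, \emph{mark} the pair $(e,z)$ with probability $\omega_e/(250b)$.
A marked pair $(e,z)$ is \emph{active} if no other spine $e'$ of the same block shares an endpoint with $e$ and has $(e',z)$ marked.

Next we label the edges that meet $V_3$. Let $(\{x,y\},z)$ be active, with $x\in V_1$. Then $\phi(x,z)$ and $\phi(y,z)$ are both set to the number of $x$ within its cell. By the definition of an active pair, no edge is labeled twice.
All other edges between $V_1$ and $V_3$ get the label $0$, and all other edges between $V_2$ and $V_3$ get the label $b+1$.
Observe that the labels of the edges at $z$ depend only on the marks of pairs that involve $z$.

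The graph $G_0$ has vertex set $V(K)\times\Z_{b+2}$. For every $g\in\Z_{b+2}$:
\begin{itemize}
\item each spine $\{x,y\}$ gives an edge between $(x,g)$ and $(y,g)$;
\item each edge $\{v,z\}$ with $z\in V_3$ gives an edge between $(v,g)$ and $(z,g+\phi(v,z))$.
\end{itemize}
So $G_0$ is simple and $D$-regular. Its number of edges is
\[
m_0=3(b+2)Nsb^2=\tfrac34(b+2)\tfrac Ns\,D^2\le RD^2/2\le m/2,
\]
provided that the constant $c$ in the definition of $R$ is large enough. Hence Claim~\ref{clm:pad} applies to $G_0$.

\begin{claim}\label{clm:gap}
If $\mu=\mu_0$, then $\dist(G_0)\le\eps_0/B$ with probability at least $0.99$.
If $\mu=\mu_1$, then $\dist(G_0)>4\eps_0$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
Every triangle of $G_0$ lies above a triangle $(x,y,z)\in V_1\times V_2\times V_3$ of $K$.
There are $b+2$ disjoint triangles above $(x,y,z)$ if $\phi(x,z)=\phi(y,z)$, and there are none otherwise.
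Equality means that $z$ is active with a spine $\{x',y\}$ of this block in which $x'$ has the same number as $x$, that is, $x'=x$. So equality holds exactly when $(\{x,y\},z)$ is active.

Call a spine active if it belongs to an active pair. Deleting the edges above the active spines destroys all triangles. Choosing one active apex for each active spine gives equally many edge-disjoint triangles.
Since one third of the edges of $K$ are spines, $\dist(G_0)$ is exactly one third of the fraction of spines that are active.

Under $\mu_0$, a spine is active with probability at most $52/A$. By Markov's inequality, with probability at least $0.99$ we have $\dist(G_0)\le5200/(3A)\le\eps_0/B$.

Under $\mu_1$, a spine $e$ has $\omega_e=1$ with probability at least $1/2$. In that case it has a marked apex with probability at least $1-\exp(-1/250)\ge1/500$. Let $z$ be the first such apex.
Fewer than $2b$ other spines of the block meet $e$. Their marks are independent of those of $e$, and each is marked with $z$ with probability at most $52/(250b)$. So $(e,z)$ is active with conditional probability at least $1/2$.
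Altogether $\E[\dist(G_0)]\ge1/6000>4\eps_0$.
Finally, $\dist(G_0)$ is an average of $Ns$ independent variables in $[0,1]$, one for each block. Chebyshev's inequality completes the proof.
\end{proof}

\paragraph{Presenting the graph.}
Choose a uniformly random permutation $\rho$ of $V_3$. For $z\in V_3$, the vertex $(z,g)$ gets the name $(\rho(z),g)$. The other vertices keep their names.
In $K$, the list of each $v\in V_1\cup V_2$ starts with its $sb$ neighbors in $V_3$, in a uniformly random order. All other entries of all lists are in a fixed order. A vertex $(v,g)$ of $G_0$ inherits the order of $v$.
These random choices are independent of one another and of the marks.

\begin{claim}\label{clm:indist}
A deterministic algorithm that makes at most $Q=\lfloor sh/12\rfloor$ queries to $G_0$ distinguishes $\mu=\mu_0$ from $\mu=\mu_1$ with advantage $o(1)$.
\end{claim}
\begin{proof}
Degree queries and pair queries within one part have known answers, so we may assume that none are made.
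Say that a query \emph{touches} $z\in V_3$ if it names a vertex above $z$, or if its answer is such a vertex. Each query touches at most one vertex.

When $z$ is touched, we additionally tell the algorithm $z$, $\rho(z)$, and which pairs $(e,z)$ are marked. This information determines the answer to the query. The answer to a query that touches no vertex is fixed in advance.
Call the resulting transcript \emph{good} if at most $h$ vertices are touched in every cell of $V_3$.

We first show that a good transcript is equally likely under $\mu_0$ and $\mu_1$.
A given transcript occurs exactly when certain values of $\rho$, certain list entries of $K$, and the marks at its touched vertices are as it prescribes.
The first two conditions are independent of the third and do not involve $\mu$.
The probability of the third is a product over the spines. A spine with $j$ touched apexes, of which $j'$ are to be marked, contributes
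\[
\E_{\omega\sim\mu}\left[\left(\frac\omega{250b}\right)^{j'}\left(1-\frac\omega{250b}\right)^{j-j'}\right].
\]
The apexes of a spine form one cell, so $j\le h$. By Claim~\ref{clm:moments}, this factor is the same for both distributions.

It remains to show that the transcript is good with probability $1-o(1)$.
Given the past, $\rho$ and the random lists are uniform subject to the entries already disclosed.
A new vertex of $V_3$ can be touched in two ways:
\begin{itemize}
\item The query uses a new name. The vertex is then uniform among at least $Nb-Q$ untouched vertices.
\item The query reads a new position in a random list. The vertex is then uniform among at least $sb-Q$ unread entries of that list.
\end{itemize}
Since $N\ge s$ and $Q\le sb/2$, each query touches a new vertex of a given cell with conditional probability at most $2/s$.
Therefore the probability that $h$ or more vertices of that cell are touched is at most
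\[
\binom Qh\left(\frac2s\right)^h\le\left(\frac{2eQ}{sh}\right)^h\le2^{-h}\le\Gamma^{-2}.
\]
A union bound over the $N\le\Gamma^{1+o(1)}$ cells completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Claim~\ref{clm:pad} to $G_0$. By Claim~\ref{clm:gap}, with probability at least $0.99$ the resulting graph has distance at most $\eps_0/B$ under $\mu_0$, and more than $\eps_0$ under $\mu_1$.
By Claim~\ref{clm:indist}, every $(\eps_0,B)$-tester needs
\[
\Omega(sh)=\Omega\left(\frac{d_0}{Ah}\right)=\Omega\left(\frac{\min\{\Gamma,\sqrt{m/R}\}}{B\log\Gamma}\right)
\]
queries in expectation. Together with the bound $\Omega(\Gamma/\bar d)$, this proves the theorem.
\end{proof}

\appendix
\section{Appendix}

We use two standard inequalities. The second is Doob's maximal inequality, applied to the reverse martingale of averages.

\begin{theorem}[Chernoff's bound]\label{thm:chernoff}
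Let $F$ be a binomial random variable with $\E[F]\le M$, and let $\alpha\in(0,1]$. Then
\[
\Pr\bigl[\,|F-\E[F]|>\alpha M\,\bigr]\le2e^{-\alpha^2M/3}.
\]
\end{theorem}

\begin{theorem}[Maximal inequality for averages]\label{thm:maximal}
Let $\xi_1,\xi_2,\ldots$ be independent, identically distributed, nonnegative random variables with finite mean, and let $\theta>0$. Then
\[
\Pr\bigl[\,\xi_1+\cdots+\xi_j>\theta j\text{ for some }j\ge1\,\bigr]\le\E[\xi_1]/\theta .
\]
\end{theorem}

\end{document}
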